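\documentclass[12pt, reqno, a4paper]{amsart}

\usepackage{amssymb}
\usepackage[bookmarks=false]{hyperref}

\theoremstyle{plain}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem*{conjecture}{Conjecture}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\theoremstyle{definition}
\newtheorem{example}{Example}

\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Codimensions of representations via traces]{A short proof of Amitsur's
conjecture for representations of Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Lie algebra, representation, polynomial identity, codimension, trace form}
\subjclass[2020]{Primary 17B01; Secondary 16R10, 16R30, 17B10.}

\begin{abstract}
By a theorem of Gordienko, the codimensions of polynomial identities of a finite
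dimensional representation of a Lie algebra in characteristic $0$ either vanish
eventually or agree, up to polynomial factors, with the powers of a positive integer.
We give a short proof that needs neither Young diagrams nor central polynomials.
\end{abstract}

\maketitle

\section{Introduction}

S.\,A.~Amitsur conjectured that the codimensions of a PI-algebra in characteristic~$0$
have an integer exponential rate of growth. A.~Giambruno and M.\,V.~Zaicev~\cite{GZ1, GZ2}
confirmed this for associative algebras, and Zaicev~\cite{Zaicev} for finite dimensional
Lie algebras. A.\,S.~Gordienko~\cite{Gordienko} then settled the case of finite
dimensional representations of Lie algebras. Here we give a new proof of his theorem.

Let $F$ be a field of characteristic $0$, and let $\rho\colon L\to\mathfrak{gl}(V)$ be
a representation of a Lie algebra over $F$. Write $\Id(\rho)$ for the ideal of
\textit{polynomial identities} of $\rho$, that is, of the associative polynomials that
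vanish whenever their variables take values in $\rho(L)$. Let $P_n$ be the span of the
monomials $x_{\sigma(1)}\cdots x_{\sigma(n)}$, $\sigma\in S_n$. The $n$th
\textit{codimension} of $\rho$ is $c_n(\rho)=\dim P_n/(P_n\cap\Id(\rho))$.
The following version of Amitsur's conjecture is attributed in~\cite{Gordienko}
to Yu.\,A.~Bahturin.

\begin{conjecture}
The sequence $\sqrt[n]{c_n(\rho)}$ converges to a non-negative integer.
\end{conjecture}

\begin{theorem}[Gordienko]\label{TheoremMain}
Suppose that $\dim V<\infty$. Then either $c_n(\rho)=0$ for all large $n$, or there are
an integer $d\geqslant 1$ and real numbers $C_1, C_2>0$, $r_1$, $r_2$ such that
$$C_1 n^{r_1}d^n\leqslant c_n(\rho)\leqslant C_2 n^{r_2}d^n
\quad\text{for all } n\geqslant 1.$$
\end{theorem}

\begin{corollary}
The conjecture is true for every finite dimensional representation.
\end{corollary}

The only earlier proof known to us is that of~\cite{Gordienko}, which adapts the method
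of~\cite{Zaicev}. It restricts the shapes of the Young diagrams in the cocharacter by
a rewriting process. It then glues together multialternating central polynomials,
supplied by a theorem of Yu.\,P.~Razmyslov~\cite{Razmyslov}, after separating the
semisimple and nilpotent parts of elements of the solvable radical.
We work instead with the Wedderburn decomposition of the associative algebra generated
by $\rho(L)$, although $\rho(L)$ need not be compatible with that decomposition.
The upper bound becomes a direct count. For the lower bound we show that a fixed number
of constants suffices to express an arbitrarily long product of traces, and we count
such products by the Cauchy--Schwarz inequality.

Several of the ideas are borrowed. Admissible families of simple components and their
use for the upper bound come from~\cite{GZ1}. Absorbing traces into an alternating
expression is the device of Razmyslov and K.\,A.~Zubrilin, see~\cite{Razmyslov}
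and~\cite[Section~12.1]{AKK}. Saturating a nonzero product with radical factors is
familiar from A.\,R.~Kemer's theory~\cite{AKK} and is also done in~\cite{Gordienko}.
A.~Regev~\cite{Regev2} compared codimensions with trace codimensions for matrix
algebras, and nondegenerate trace forms are used for lower bounds in~\cite{GSZ}.
The replacement of constants by words in Lemma~\ref{LemmaConstants} also underlies the
recent construction of weak central polynomials by V.~Drensky and Zaicev~\cite{DZ}.
The proof below depends on none of these papers. It uses only textbook facts about
finite dimensional associative and Lie algebras.

\medskip

From now on we replace $L$ by $\rho(L)$, so that $L\subseteq\mathfrak{gl}(V)$, and we
write $c_n=c_n(\rho)$. Let $A\subseteq\End_F(V)$ be the associative algebra generated
by $L$ and~$1$. Then $c_n=\dim W_n$, where $W_n$ is the span of the multilinear maps
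$$L^n\to A,\qquad (x_1,\ldots,x_n)\mapsto x_{\sigma(1)}\cdots x_{\sigma(n)},
\qquad\sigma\in S_n.$$
In bases of $L$ and $V$, this dimension is the rank of a matrix, and the rank is the same
over any larger field. We therefore assume that $F$ is algebraically closed.

By the Wedderburn--Malcev theorem~\cite[Section~72]{CR},
$$A=B_1\oplus\dots\oplus B_s\oplus J,$$
where $J$ is the Jacobson radical and the $B_i$ are subalgebras with $B_iB_j=0$ for
$i\ne j$. We identify $B_i$ with a matrix algebra $M_{n_i}(F)$ and fix $p\geqslant1$
with $J^p=0$. Let $\pi_i\colon A\to B_i$ and $\pi_0\colon A\to J$ be the projections.
For $i\geqslant 1$, the map $\pi_i$ is a homomorphism of algebras.

For $\Gamma\subseteq\{1,\ldots,s\}$, let $L_\Gamma$ be the image of $L$ in
$\bigoplus_{i\in\Gamma}B_i$ under $(\pi_i)_{i\in\Gamma}$. Call $\Gamma$
\textit{admissible} if it is empty or its elements can be listed as $i_1,\ldots,i_r$ so
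that $B_{i_1}AB_{i_2}\cdots AB_{i_r}\ne0$. We shall prove Theorem~\ref{TheoremMain} with
\begin{equation}\label{EqD}
d=\max\{\dim L_\Gamma\mid \Gamma\text{ is admissible}\},
\end{equation}
the first alternative being the case $d=0$.

Two preliminary lemmas show that a bounded number of extra variables or constants costs
only a polynomial factor.

\begin{lemma}\label{LemmaShift}
$c_{n+1}\leqslant(n+1)c_n$ for all $n\geqslant1$.
\end{lemma}
\begin{proof}
For each $j$, the monomials of degree $n+1$ that begin with $x_j$ span a linear image
of $W_n$ in $W_{n+1}$. These $n+1$ subspaces together span $W_{n+1}$.
\end{proof}

By a \textit{generalized polynomial} we mean a linear combination $g$ of maps
\begin{equation}\label{EqGeneralized}
A^k\to A,\qquad (y_1,\ldots,y_k)\mapsto a_0y_1a_1\cdots y_ka_k,
\end{equation}
with constants $a_i\in A$. Let $W_n(g)$ be the span of all maps
$$L^n\to A,\qquad (x_1,\ldots,x_n)\mapsto g(w_1,\ldots,w_k),$$
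where $w_1,\ldots,w_k$ are words in $x_1,\ldots,x_n$ that together contain each $x_j$
exactly once. Empty words are allowed and have the value $1$.

\begin{lemma}\label{LemmaConstants}
For every generalized polynomial $g$ there are $C>0$ and $\ell\geqslant0$ such that
$\dim W_n(g)\leqslant Cn^\ell c_n$ for all $n\geqslant1$.
\end{lemma}
\begin{proof}
The algebra $A$ is spanned by the products of elements of $L$, including the empty one.
Also $W_n(g+g')\subseteq W_n(g)+W_n(g')$. So it suffices to treat a
map~\eqref{EqGeneralized} in which every $a_i$ is such a product. Let
$h_1,\ldots,h_\ell\in L$ be all the factors of $a_0,\ldots,a_k$, listed with repetitions.
Every map $g(w_1,\ldots,w_k)$ is obtained from a monomial in $W_{n+\ell}$ by the same
specialization $x_{n+1}=h_1,\ldots,x_{n+\ell}=h_\ell$. Hence, by Lemma~\ref{LemmaShift},
$\dim W_n(g)\leqslant c_{n+\ell}\leqslant(n+\ell)^\ell c_n
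\leqslant(\ell+1)^\ell n^\ell c_n$.
\end{proof}

\section{Upper bound}

\begin{theorem}\label{TheoremUpper}
If $d=0$, then $c_n=0$ for $n\geqslant p$. If $d>0$, then there is $C_2>0$ such that
$c_n\leqslant C_2n^{p-1}d^n$ for all $n\geqslant1$.
\end{theorem}
\begin{proof}
Substitute $x_j=\pi_0(x_j)+\dots+\pi_s(x_j)$ into a monomial and expand. The result is
a sum of maps
$$(x_1,\ldots,x_n)\mapsto\pi_{i_1}(x_{\sigma(1)})\cdots\pi_{i_n}(x_{\sigma(n)}).$$
Consider a nonzero one, and put $K=\{\sigma(j)\mid i_j=0\}$ and
$\Gamma=\{i_1,\ldots,i_n\}\setminus\{0\}$. Then $|K|<p$, because $J^p=0$.
The set $\Gamma$ is admissible: single out one factor from each $B_i$, $i\in\Gamma$, and
regard the others as elements of $A$. Moreover, the map depends on each $x_j$ with
$j\notin K$ only through its image in $L_\Gamma$.

For given $K$ and $\Gamma$, the multilinear maps $L^n\to A$ with this last property form
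a space of dimension $(\dim A)(\dim L)^{|K|}(\dim L_\Gamma)^{n-|K|}$. Summing over $K$
and $\Gamma$, we get
$$c_n\leqslant 2^s(\dim A)\sum_{k=0}^{\min(n,\,p-1)}\binom nk(\dim L)^k\,d^{\,n-k},$$
where $0^0=1$. Both assertions follow.
\end{proof}

\section{Lower bound}

Assume that $d>0$. Renumber the $B_i$ so that the maximum in~\eqref{EqD} is attained at
$\Gamma=\{1,\ldots,r\}$ and $B_1AB_2\cdots AB_r\ne0$.

The first lemma is the only place where we use that $L$ is closed under commutators.
It rests on two classical facts about a Lie algebra of operators on a finite dimensional
space in characteristic $0$, see~\cite[Chapter~III, Sections~4 and~7]{Jacobson}.
If the algebra acts completely reducibly, then it is the direct sum of its center and
a semisimple ideal. If it is semisimple, then the form $\tr(xy)$ is nondegenerate on it
(Cartan's criterion).

\begin{lemma}\label{LemmaForm}
There are $t_1,\ldots,t_r\in F$ such that the bilinear form
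$$\beta(x,x')=\sum_{i=1}^r t_i\tr\bigl(\pi_i(x)\pi_i(x')\bigr)$$
is nondegenerate on $L_\Gamma$.
\end{lemma}
\begin{proof}
The Lie algebra $L_\Gamma$ acts faithfully on $F^{n_1}\oplus\dots\oplus F^{n_r}$.
Each summand is irreducible, since $\pi_i(L)$ and the identity matrix generate $B_i$.
Hence $L_\Gamma=G\oplus Z$, where $G$ is a semisimple ideal and $Z$ is the center.
By Schur's lemma, $z\in Z$ acts on $F^{n_i}$ as a scalar $\chi_i(z)$. The linear
functions $\chi_i$ span $Z^*$, because the action is faithful. As $G=[G,G]$ acts on each
$F^{n_i}$ with trace zero, $\beta(G,Z)=0$ for all $t_1,\ldots,t_r$.

On $G$ the form $\beta$ is nondegenerate when all $t_i=1$, by Cartan's criterion.
On $Z$ it equals $\sum_i t_in_i\chi_i(z)\chi_i(z')$. This is nondegenerate if we choose
a basis of $Z^*$ among the $\chi_i$ and put $t_i=1$ for the chosen indices and $t_i=0$
for the others. So the Gram determinants of $\beta$ on $G$ and on $Z$ are nonzero
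polynomials in $t_1,\ldots,t_r$. Take a point at which their product is not zero.
\end{proof}

Next we construct a generalized polynomial that absorbs the traces $\tr\pi_i$.

\begin{lemma}\label{LemmaAbsorb}
There is a generalized polynomial $g$ in variables $y_{ij}$, $1\leqslant i\leqslant r$,
$1\leqslant j\leqslant n_i$, such that $g(1,\ldots,1)\ne0$ and
\begin{equation}\label{EqAbsorb}
\bigl(\tr\pi_i(u)\bigr)\,g(y_{11},\ldots,y_{rn_r})
=\sum_{j=1}^{n_i}g(y_{11},\ldots,uy_{ij},\ldots,y_{rn_r})
\end{equation}
for all $1\leqslant i\leqslant r$ and all values of $u, y_{11},\ldots,y_{rn_r}$ in $A$.
\end{lemma}
\begin{proof}
Let $e^{(i)}_{jl}$ be the matrix units of $B_i$, and put $e_i=e^{(i)}_{11}$ and $J^0=A$.
Since $B_i=B_ie_iB_i$, we have $e_1Ae_2A\cdots e_rA\ne0$. As $J$ is nilpotent, we can
choose $\nu_1,\ldots,\nu_r\geqslant0$ with the largest possible sum such that
$e_1J^{\nu_1}\cdots e_rJ^{\nu_r}\ne0$. Pick $q_i\in J^{\nu_i}$ with
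$b=e_1q_1\cdots e_rq_r\ne0$. Then, for all $\lambda_i\in F$,
\begin{equation}\label{EqSaturated}
u_1q_1\cdots u_rq_r=\lambda_1\cdots\lambda_r\,b
\quad\text{whenever } u_i\in\lambda_ie_i+e_iJ .
\end{equation}
Indeed, $u_iq_i\in\lambda_ie_iq_i+e_iJ^{\nu_i+1}$. When the product is expanded, every
term with a factor from some $e_iJ^{\nu_i+1}$ vanishes, by the maximality of
$\sum_i\nu_i$.

Now put
$$D_i=\sum_{\sigma\in S_{n_i}}(\sign\sigma)\prod_{j=1}^{n_i}
e^{(i)}_{1,\sigma(j)}\,y_{ij}\,e^{(i)}_{j1},
\qquad g=D_1q_1\cdots D_rq_r,$$
with the factors in the order of increasing $j$. For $y\in A$ we have
$e^{(i)}_{1l}\,y\,e^{(i)}_{j1}\in\pi_i(y)_{lj}\,e_i+e_iJ$. Hence
$D_i\in\Delta_ie_i+e_iJ$, where $\Delta_i$ is the determinant whose $j$th column is the
$j$th column of the matrix $\pi_i(y_{ij})$. By~\eqref{EqSaturated},
$$g=\Delta_1\cdots\Delta_r\,b.$$
In particular, $g(1,\ldots,1)=b\ne0$. Replacing $y_{ij}$ by $uy_{ij}$ multiplies the
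$j$th column of $\Delta_i$ by the matrix $\pi_i(u)$ and changes nothing else.
So~\eqref{EqAbsorb} follows from the identity
$$\sum_j\det(v_1,\ldots,Tv_j,\ldots,v_{n_i})=(\tr T)\det(v_1,\ldots,v_{n_i}),$$
which holds for every $T\in M_{n_i}(F)$ and all columns $v_j\in F^{n_i}$.
\end{proof}

It remains to count products of values of $\beta$. The dimension in the next lemma is
that of the image of $FS_m$ acting on a tensor power, and its exact asymptotics is
known~\cite{Regev1}. We need only a rough estimate, which follows from the standard
comparison of a semisimple algebra with its centralizer.

\begin{lemma}\label{LemmaCount}
Let $\beta$ be a nondegenerate bilinear form on a space $U$ of dimension $d$, and let
$m\geqslant1$. Then the functions
$$\Phi_\sigma(x_1,\ldots,x_{2m})=\prod_{j=1}^m\beta(x_j,x_{m+\sigma(j)}),
\qquad\sigma\in S_m,$$
on $U^{2m}$ span a space of dimension at least $d^{2m}/(m+1)^{d^2-1}$.
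\end{lemma}
\begin{proof}
The nondegenerate form $\beta^{\otimes m}$ identifies the bilinear forms on
$U^{\otimes m}$ with the operators on $U^{\otimes m}$. The $\Phi_\sigma$ correspond to
the permutations of the tensor factors. So their span is isomorphic to the image $E$ of
$FS_m$ in $\End_F(U^{\otimes m})$. The centralizer $E'$ of $E$ is the space of symmetric
tensors in $\End_F(U)^{\otimes m}$, whence
$$\dim E'=\binom{m+d^2-1}{d^2-1}\leqslant(m+1)^{d^2-1}.$$
By Maschke's theorem, $U^{\otimes m}$ is a direct sum of irreducible $S_m$-modules.
Let the distinct ones that occur have dimensions $f_\alpha$ and multiplicities
$\mu_\alpha$. Then $\dim E=\sum f_\alpha^2$ and $\dim E'=\sum\mu_\alpha^2$, and the
Cauchy--Schwarz inequality gives
$d^{2m}=\bigl(\sum f_\alpha\mu_\alpha\bigr)^2\leqslant\dim E\cdot\dim E'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TheoremMain}]
In view of Theorem~\ref{TheoremUpper}, only the lower bound for $d>0$ remains.
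Take $\beta$ from Lemma~\ref{LemmaForm} and $g$ from Lemma~\ref{LemmaAbsorb}, and put
$b=g(1,\ldots,1)\ne0$. We regard $\beta$ and the $\Phi_\sigma$ as functions of elements
of $L$ through the surjection $L\to L_\Gamma$.

Apply~\eqref{EqAbsorb} with $u=xx'$, multiply by $t_i$, and sum over $i$. This gives
$$\beta(x,x')\,g(w_{11},\ldots,w_{rn_r})
=\sum_{i,j}t_i\,g(w_{11},\ldots,xx'w_{ij},\ldots,w_{rn_r})$$
for arbitrary words $w_{ij}$. Start with all words empty, and use this formula once for
each of the $m$ factors of $\Phi_\sigma$. We obtain $\Phi_\sigma b\in W_{2m}(g)$ for
every $\sigma\in S_m$. Lemma~\ref{LemmaCount} with $U=L_\Gamma$ and
Lemma~\ref{LemmaConstants} now yield
$$\frac{d^{2m}}{(m+1)^{d^2-1}}\leqslant\dim W_{2m}(g)\leqslant C(2m)^\ell c_{2m}
\quad\text{for all } m\geqslant1,$$
where $C$ and $\ell$ depend only on $g$. This is the lower bound for all even $n$.
It extends to all odd $n$ because $c_n\geqslant c_{n+1}/(n+1)$ by Lemma~\ref{LemmaShift}.
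\end{proof}

\section{Examples}

We keep the notation above. In particular, $F$ is algebraically closed.

\begin{example}
If $V$ is completely reducible, then $J=0$, and an admissible set has at most one
element. So $d$ is the largest dimension of the image of $L$ in an irreducible summand
of $V$, as found in~\cite[Section~4]{Gordienko}.
\end{example}

\begin{example}
Let $L$ be a unital associative subalgebra of $\End_F(V)$, viewed as a Lie algebra.
Then $A=L$, the $c_n$ are the ordinary codimensions of $A$, and
$L_\Gamma=\bigoplus_{i\in\Gamma}B_i$. Thus~\eqref{EqD} turns into the formula of
Giambruno and Zaicev~\cite{GZ1} for the PI-exponent of $A$.
\end{example}

\begin{example}
Let $L$ consist of the matrices
$\left(\begin{smallmatrix}X&Y\\0&-X^{\mathrm T}\end{smallmatrix}\right)$ with
$X,Y\in M_k(F)$ and $Y=Y^{\mathrm T}$. The element with $X=1$, $Y=0$ shows that $A$
contains the two diagonal block idempotents. It follows that $A$ is the whole algebra of
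block upper triangular matrices, and $\{1,2\}$ is admissible. Hence $d=k^2$, while the
PI-exponent of $A$ is $2k^2$.
\end{example}

\begin{remark}
The exponent is described in~\cite{Gordienko} by a different formula. Although
Theorem~\ref{TheoremMain} does not require it, we check directly that the two agree.
Let $A_0$ be the algebra generated by $L$ without adjoining $1$, and let $G_0$ be a Levi
subalgebra of $L$. Consider families of left ideals $J_k\subset I_k$ of $A_0$,
$1\leqslant k\leqslant r$, such that every $I_k/J_k$ is a simple $A$-module and
$T_1AT_2\cdots AT_r\ne0$ for all $G_0$-submodules $T_k$ with $I_k=J_k\oplus T_k$.
Gordienko's number $d'$ is the largest codimension in $L$ of the common annihilator of
the modules $I_k/J_k$ of such a family.

As $d=\lim\sqrt[n]{c_n}$, we are free to choose the Wedderburn decomposition.
By Weyl's theorem $G_0$ generates a semisimple associative algebra, so by Malcev's
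conjugacy theorem we may assume that $G_0\subseteq B=B_1\oplus\dots\oplus B_s$.
Given a family, choose the $T_k$ to be $B$-submodules. Then $T_k=B_{i_k}T_k$, where
$\ker\pi_{i_k}$ is the annihilator of $I_k/J_k$. Hence $\{i_1,\ldots,i_r\}$ is
admissible, and $d'\leqslant d$.

Conversely, let $d>0$ and use the notation of Section~3. After discarding superfluous
indices, $\pi_k(L)\ne0$ for all $k\in\Gamma$. Then $B_k\subseteq A_0$, since otherwise
$\pi_k$ would be the quotient map $A\to A/A_0=F$. Put $I_k=Ae_k$ and $J_k=Je_k$.
The module $I_k/J_k$ is simple with annihilator $\ker\pi_k$. Any complement $T_k$ of
$J_k$ in $I_k$ contains some $v_k\in e_k+J$, and $e_1v_1q_1\cdots e_rv_rq_r=b\ne0$
by~\eqref{EqSaturated}. So $T_1AT_2\cdots AT_r\ne0$, and $d\leqslant d'$.
\end{remark}

\end{document}
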